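\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{xmps}{Examples}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Algebraic confluence and the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

We determine which regular singular integrable connections, in any number of variables, are limits of compatible rational $q$-difference systems of the same rank.
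The monodromy must extend to the complement of a toric arrangement and be a limit of local systems that can be Baxterized, that is, completed into solutions of the Yang--Baxter equation with spectral parameter.
The same criterion holds for additive and elliptic difference systems.

\tableofcontents

\section*{Introduction}

A differential system arises by confluence when it is the limit of a family of $q$-difference systems as $q$ tends to $1$.
In one variable, every linear system with rational coefficients arises in this way: it suffices to write a difference quotient in place of the derivative.
In several variables, this substitution destroys the compatibility conditions.
There is no formal obstruction.
Le Stum and Quir\'os show in \cite{LQ} that the $q$-shift is a formal series in the usual derivation, and such series turn any integrable connection into a compatible system over power series in $q-1$.
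However, this system is not rational in general.
The known rational deformations, such as the quantum Knizhnik--Zamolodchikov (qKZ) equations \cite{FR,Ch} or the systems satisfied by Jackson integrals \cite{Ao}, come from special constructions.
Our purpose is to say which connections admit one.

The answer depends only on the monodromy.
Consider a local system on the complement of finitely many divisors $x^\alpha=c$ in $(\CC^\times)^n$.
Such a divisor can be passed on either side, which gives two operators $\gamma_0$ and $\gamma_\infty$.
Extending a notion of Jones \cite{Jo}, we call Baxterization a choice, for each divisor, of a rational function $S(z)$ that interpolates between them, subject to a Yang--Baxter equation along each intersection of codimension two.
At a triple point, this equation has the familiar shape
\[
S_\beta(v)\,S_{\alpha+\beta}(uv)\,S_\alpha(u)=S_\alpha(u)\,S'_{\alpha+\beta}(uv)\,S_\beta(v).
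\]
We prove that \emph{a regular singular connection is a confluent limit if and only if its monodromy extends to the complement of such an arrangement and is there a limit of local systems with Baxterizations of bounded degree} (theorem \ref{main}).
No assumption is made on the rank, the exponents or the form of the difference systems.
The proof covers finite differences and elliptic differences as well.

The criterion can be used in both directions.
Every representation of the braid group of a punctured line or a punctured elliptic curve that satisfies a Hecke relation comes from difference equations, whatever its monodromy around the punctures (corollary \ref{positive}).
On the other hand, the pull-back of a general rank three Fuchsian system with three singular points by the cross-ratio has no $q$-analogue of the same rank (theorem \ref{negative}), although it has the same singular locus as the four point KZ equations.

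Several parts of this picture were known.
In one variable, the connection matrix and its inverse problem go back to Birkhoff \cite{Bi}, and Sauloy \cite{Sau} and Krichever \cite{Kr} recovered the monodromy from it in the limit.
In rank one, compatible systems are described by the Ore--Sato theorem and its $q$-analogue (see \cite{Ao,Sab}), which explains the divisors $x^\alpha=c$.
The Yang--Baxter equation for connection matrices was discovered, for hypergeometric and qKZ systems, in \cite{AKM,FR,TV}.
Gautam and Toledano Laredo \cite{GTL} used the inverse problem for commuting matrices to pass from quantum loop algebras to Yangians.
To our knowledge, no criterion was available for general connections of higher rank in several variables.

For necessity, we compute connection matrices modulo exponentially small sequences.
These form a field in the manner of Robinson \cite{LR}, and over this field the connection matrices become rational.
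For sufficiency, we glue vector bundles along real walls, as Birkhoff and Krichever do in one variable, in order to extend the formal deformation across the singularities.
The Yang--Baxter equation provides the extension in codimension two, a theorem of Kashiwara and Vilonen \cite{KV} deals with higher codimension, and Grothendieck's existence theorem gives rationality.

In the whole article, $G$ is one of the groups $\CC$, $\CC^\times$ or a complex elliptic curve.
It is always written multiplicatively, and $\exp:\CC\to G$ is its universal cover.
We put $T=G^n$.
For $\alpha,\lambda\in\ZZ^n$, $x\in T$ and $q\in G$, we write $x^\alpha=\prod x_j^{\alpha_j}\in G$ and $q^\lambda=(q^{\lambda_1},\dots,q^{\lambda_n})\in T$.
Near a point $p$, we use the coordinates $s$ given by $x=p\exp(s)$, and we put $\partial_j=\partial/\partial s_j$.
A \emph{connection} is an integrable system $\partial_jY=B_jY$ with $B_j\in M_r(\CC(T))$.
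\emph{Regular} means regular singular in the sense of \cite{De}, including at infinity.

\section{Confluent limits}

We define here the limits that we want to classify, and give two ways of producing them.

Fix a rational function $\varpi$ on $G$ with $\varpi(\exp h)=h+O(h^2)$, for example $\varpi(q)=q-1$ on $\CC^\times$.
Fix also an embedding of $T$ in a projective space, and let $H_d$ be the space of restrictions to $T$ of the forms of degree $d$.

\begin{dfn}
A \emph{$q$-difference system} is a system $Y(q^{e_j}x)=A_j(x)Y(x)$, $1\le j\le n$, with $A_j\in GL_r(\CC(T))$ and
\begin{equation}\label{compat}
A_i(q^{e_j}x)A_j(x)=A_j(q^{e_i}x)A_i(x).
\end{equation}
Let $\mathcal P_d$ be the set of all $(q,P,Q)\in G\times M_r(H_d)^n\times H_d$, with $\varpi(q)\ne0,\infty$ and $Q\neq0$, such that the matrices $A_j=1+\varpi(q)P_j/Q$ form a $q$-difference system.
A connection is a \emph{confluent limit} (of degree $d$) if $B_j=P_j/Q$ for some point $(1,P,Q)$ of the closure $\overline{\mathcal P}_d$ with $Q\ne0$.
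\end{dfn}

The set $\mathcal P_d$ is constructible, so that its Zariski and Euclidean closures coincide.
Being a confluent limit depends neither on $\varpi$ nor on the embedding.
It is invariant under rational gauge transformations, since these may be applied to the difference systems too.

\begin{lem}\label{formal}
Let $R=\CC[[t]]$, $q=\exp(t^N)\in G(R)$, and let $\cO_\eta$ be the local ring of $T_R$ at the generic point of its special fiber.
If $A_1,\dots,A_n\in GL_r(\cO_\eta)$ satisfy \eqref{compat} and $A_j\equiv1+t^NB_j \bmod t^{N+1}$, then the connection $B$ is a confluent limit.
\end{lem}

\begin{proof}
Write $(A_j-1)/\varpi(q)=P_j/Q$ with coefficients in $H_d\otimes R$ and $Q\not\equiv0\bmod t$.
By the Nullstellensatz, $(q,P,Q)$ satisfies the equations of $\overline{\mathcal P}_d$.
So does its reduction modulo $t$.
\end{proof}

\begin{lem}\label{closed}
Let $B^{(u)}=P^{(u)}/Q^{(u)}$, $|u|<1$, be connections, where $P^{(u)}$ and $Q^{(u)}\neq0$ are forms of fixed degree depending holomorphically on $u$.
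If $B^{(u)}$ is a confluent limit for all $u\ne0$, then so is $B^{(0)}$.
\end{lem}

\begin{proof}
The fiber of $\overline{\mathcal P}_d$ over $q=1$ is a closed cone.
The connection $B^{(u)}$ is a limit of degree $d$ if and only if this cone contains a nonzero $(P,Q)$ with $PQ^{(u)}=P^{(u)}Q$.
Since projective space is proper, this defines a closed analytic subset of the disk.
For some $d$, this subset is uncountable, and it is then the whole disk.
\end{proof}

\section{Baxterized local systems}

This section describes the topological side of the criterion.

A \emph{linear divisor} is a subvariety $D=\{x^\alpha=c\}$ of $T$ with $\alpha=\alpha_D\in\ZZ^n$ primitive and $c\in G$.
Near $D$, we write $x^\alpha=c\exp(s_D)$ with $s_D$ small.
An \emph{arrangement} is a finite set $\mathcal A$ of linear divisors, each with a chosen equation.
We denote its complement by $U$, and by $D^\circ$ the set of points of $D$ that lie on no other member.

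Let $V$ be a local system on $U$ over some field.
Its sections on the two sides $\pm\Re s_D>0$ of a point of $D^\circ$ form two local systems $V_D^\pm$ on $D^\circ$.
Parallel transport through $\Im s_D>0$, resp.\ $\Im s_D<0$, gives an isomorphism
\[
\gamma_0:V_D^+\to V_D^-,\quad\text{resp.}\quad\gamma_\infty:V_D^+\to V_D^-.
\]
If $p\in T$, the forms $\alpha_D$ of the divisors through $p$ cut $\RR^n$ into chambers.
For a chamber $C$, let $V_C$ be the space of sections of $V$ on $\{\Re s\in C\}$ near $p$.
If $C$ and $C'$ are adjacent along the wall of $D$, with $\alpha_D>0$ on $C$, then $V_C$ and $V_{C'}$ are the stalks of $V_D^+$ and $V_D^-$ along their common facet.
When the forms at $p$ span a lattice of rank two, we say that $p$ has \emph{rank two}.
The chambers then form a cycle.

\begin{dfn}
A \emph{Baxterization} of $V$ is a family of rational functions $S_D(z)$, with values in the space $\mathrm{Hom}_{D^\circ}(V_D^+,V_D^-)$ of morphisms of local systems, such that:
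\begin{enumerate}
\item $S_D(0)=\gamma_0$ and $S_D(\infty)=\gamma_\infty$.
\item (Yang--Baxter equation) Let $p$ have rank two, and let $z=(z_1,\dots,z_n)$ be indeterminates.
For adjacent chambers as above, put $S_{C'C}(z)=S_D(z^{\alpha_D})$ and $S_{CC'}=S_{C'C}^{-1}$.
Then the product of these maps around the cycle of chambers is the identity.
\end{enumerate}
We denote by $\mathfrak B_d(\mathcal A)\subset\mathrm{Hom}(\pi_1(U),GL_r(\CC))$ the set of representations that admit a Baxterization by functions of degree at most $d$.
\end{dfn}

The second condition is locally constant on the set of points of rank two.
Hence a Baxterization of bounded degree is a solution of finitely many polynomial equations and inequations over $\mathbb Q$, and $\mathfrak B_d(\mathcal A)$ is constructible.
Inverting the equation of $D$ amounts to replacing $S_D(z)$ by $S_D(1/z)^{-1}$, so the choice of equations is immaterial.

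Suppose that the forms at $p$ are $\alpha,\beta,\alpha+\beta$.
Trivialize $V$ on the real slice $\Im s=\eta$, where $\alpha\cdot\eta>0$ and $\beta\cdot\eta>0$.
Then all the $\gamma_0$ become the identity.
With $u=z^\alpha$ and $v=z^\beta$, the Yang--Baxter equation reads
\begin{equation}\label{ybe}
S_\beta(v)\,S_{\alpha+\beta}(uv)\,S_\alpha(u)=S_\alpha(u)\,S'_{\alpha+\beta}(uv)\,S_\beta(v).
\end{equation}
The prime refers to the opposite half of the wall.
It is not needed for $\alpha$ and $\beta$, as one sees by setting $v=0$ or $u=0$.
Let $a,b,c,c'$ be the values at infinity of $S_\alpha,S_\beta,S_{\alpha+\beta},S'_{\alpha+\beta}$.
Transport along the slice $\Im s=-\eta$ shows that
\begin{equation}\label{central}
bca=ac'b=\mu,
\end{equation}
where $\mu$ is the monodromy along a circle $\{e^{i\theta}s\}$.
This loop is central in the local fundamental group.

\begin{xmps}
We call $S_D=(\gamma_0-z\gamma_\infty)/(1-z)$ the \emph{linear choice}.
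\begin{enumerate}
\item If every point of rank two lies on only two divisors, the linear choice is a Baxterization.
Indeed, after expansion, corresponding terms on the two sides are both given by transport along one slice $\Im s=\eta$.

\item Let $U$ be the space of $n$ distinct ordered points of $G\setminus\{c_1,\dots,c_k\}$.
Let $V$ come from a representation of $\pi_1(U/\mathfrak S_n)$ in which the half twists satisfy $\sigma-\sigma^{-1}=\delta\in\CC$.
Use the forms $e_i-e_j$ ($i<j$) and $e_i$.
Then the linear choice is a Baxterization, as in \cite{Jo}.

To see this, note that the forms at a triple point are $\alpha,\beta,\alpha+\beta$ with $\alpha=e_i-e_j$.
On the wall of $\alpha$ we have $\gamma_0-\gamma_\infty=\delta w$, where the transposition $w$ exchanges $\beta$ and $\alpha+\beta$.
Let $[\epsilon_1\epsilon_2\epsilon_3]$ be the difference between the two sides of the equation when $\gamma_{\epsilon_1},\gamma_{\epsilon_2},\gamma_{\epsilon_3}$ are put on the walls of $\alpha,\alpha+\beta,\beta$.
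Six of these eight differences correspond to a slice and vanish.
What remains to be proved is $[\infty0\infty]=[0\infty0]$, that is, $\delta([w0\infty]+[w\infty0])=0$.
This holds because moving $w$ across the product shows that $[w\epsilon_2\epsilon_3]$ is antisymmetric in $\epsilon_2,\epsilon_3$.

\item Let $T=(\CC^\times)^2$, and let $V$ be the pull-back by $(1-x_1)/(1-x_2)$ of any local system on $\mathbb P^1\setminus\{0,1,\infty\}$.
The only point of rank two is the triple point $(1,1)$, and $\mu=1$ there.
Make the linear choice for $\alpha$ and $\beta$, and take $(1-z)(\gamma_0^{-1}-z\gamma_\infty^{-1})^{-1}$ for $\alpha+\beta$.
With $X=ua$ and $Y=vb$, equation \eqref{ybe} becomes
\[
(1-Y)(1-XY)^{-1}(1-X)=(1-X)(1-YX)^{-1}(1-Y).
\]
It holds because both sides are inverse to $(1-X)^{-1}+(1-Y)^{-1}-1$.
\end{enumerate}
\end{xmps}

\section{Asymptotic connection matrices}

In this section, we start from a confluent limit $B=P/Q$, regular or not, and construct a Baxterization.
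We put $Z=\{Q=0\}\subset T$ and let $\mathcal A$ be the set of linear components of $Z$.

Choose an algebraic curve through $(1,P,Q)$ whose general point lies in $\mathcal P_d$.
Since $q$ is not constant on it, we obtain a sequence of systems tending to $B$ with $q=\exp(h_m)$, $h_m>0$ and $h_m\to0$.
We may choose the $h_m$ outside any given countable set, and we take $q$ of infinite order.
The index $m$ will usually be omitted.

The poles of the $A_j^{\pm1}$ are bounded by the divisor $Z_m$ of the form $Q\prod_j\det(Q+\varpi(q)P_j)$ attached to the $m$-th system.
These divisors have bounded degree and eventually avoid any compact subset of $T\setminus Z$.
On such a subset, $(A_j-1)/h\to B_j$ uniformly.

Only finitely many $\alpha$ occur in the linear components of the $Z_m$.
For $G\ne\CC$, this follows from the bound on the degree.
For $G=\CC$, we ensure it by avoiding the countably many points of the curve at which a hyperplane component of nonconstant direction has rational direction.
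After passing to a subsequence, each linear component of $Z_m$ therefore has a fixed $\alpha$, and it either tends to a member of $\mathcal A$ or leaves every compact set.
All these properties survive a change of basis of $\ZZ^n$, which replaces $Z_m$ by a sum of finitely many translates.

Fix a nonprincipal ultrafilter on the indices, and take limits along it.
A sequence of complex numbers $a_m$ is \emph{moderate} if $\lim h_m\log|a_m|\le0$, and \emph{negligible} if this limit is $<0$.
Moderate sequences modulo negligible ones form a field $F\supset\CC$.
Bounded sequences give a subring $F^\circ$ with a homomorphism $\lim:F^\circ\to\CC$.
The sign $\equiv$ will mean equality up to a negligible sequence, uniformly in the case of functions.

\begin{dfn}
A \emph{frame} at $p\in T\setminus Z$ is a sequence of holomorphic matrix solutions of the difference systems, on a fixed neighborhood of $p$, that converges uniformly to a fundamental solution of the connection.
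\end{dfn}

For the next lemma in one variable, compare \cite{FS}.

\begin{lem}\label{frames}
There exists a frame at each $p\in T\setminus Z$.
If $Y,Y'$ are two frames at $p$, then $Y^{-1}Y'\equiv g$ near $p$ for some $g\in GL_r(F^\circ)$.
\end{lem}

\begin{proof}
After a gauge transformation by a fundamental solution of the connection, we have $A_j=1+o(h)$ on a box around $p$.
Assume by induction that $A_1=\dots=A_{j-1}=1$.
By \eqref{compat}, $A_j$ is then $h$-periodic in $s_1,\dots,s_{j-1}$.
It suffices to solve the $j$-th equation by a holomorphic $Y=1+o(1)$ with the same periodicity.
Indeed, by Cauchy's estimates, the gauge transformation $Y$ preserves the form $1+o(h)$ of the remaining matrices on a smaller box.

Put $y=s_j$ and treat the other variables as parameters.
Let $\chi$ be a smooth function equal to $0$ near $0$ and to $1$ near $1$.
Define
\[
\widetilde Y(y)=1+\chi(\Re y/h)\,(A_j(y-h)-1)\quad\text{for }0\le\Re y\le h,
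\]
and extend $\widetilde Y$ to the box by the equation.
It is a smooth solution of the form $1+o(1)$, and $\omega=\widetilde Y^{-1}\partial_{\bar y}\widetilde Y$ is $h$-periodic and $o(1)$.
On a cylinder $\{|\Im y|<\rho\}/h\ZZ$, the fundamental solution $\kappa=h^{-1}\cot(\pi y/h)$ of $\partial_{\bar y}$ has $L^1$ norm bounded independently of $h$.
The Neumann series therefore solves $K=1-\kappa*(\omega K)$ with $K=1+o(1)$.
Then $Y=\widetilde YK$ is holomorphic in $y$, and the construction preserves holomorphy and periodicity in the parameters.

For the second assertion, $Y^{-1}Y'$ is bounded, holomorphic and $h\ZZ^n$-periodic on a tube $|\Im s_j|\le\rho$.
Its Fourier coefficient of index $\nu$ is $O(e^{-2\pi\rho|\nu|/h})$, where $|\nu|=\sum|\nu_j|$.
On a smaller tube, the nonconstant terms thus have a negligible sum.
\end{proof}

The frames are therefore the local bases of a local system of free $F^\circ$-modules on $T\setminus Z$.
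Its image under $\lim$ is the local system $V$ of solutions of the connection.
We denote by $V_F$ its extension of scalars to $F$.

The difference equations extend any frame uniquely to a meromorphic solution on a tube $|\Im s_j|<\rho$ in the universal cover of $T$.
Consider a path in this tube that starts near $p$, avoids $Z$, and has constant imaginary part.
Applying the lemma step by step, we see that the extension is a frame at every point of the path and that it represents parallel transport in $V_F$.

\begin{prop}\label{cross}
Let $p$ be a smooth point of $Z$, lying on the component $W$, and let $\lambda\in\ZZ^n$ be primitive and transversal to $W$ at $p$.
Let $Y^\pm$ be frames at $p\exp(\pm\delta\lambda)$, with $\delta>0$ small, and put $\Pi=(Y^-)^{-1}Y^+$.
\begin{enumerate}
\item If $W$ is not linear, then $V_F$ has trivial monodromy around $W$, and on a small tube $\Pi$ is congruent to the matrix of parallel transport.
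\item If $W=D$ is linear, with form $\alpha$ and $\alpha\cdot\lambda>0$, then there exists a rational matrix $S$ over $F$ with $S(0)=\gamma_0$, $S(\infty)=\gamma_\infty$ and
\begin{equation}\label{limit}
\Pi(s'+hw)\equiv S(e^{2\pi i\,\alpha\cdot w}).
\end{equation}
Here $s'$ is any small vector with $\alpha\cdot s'=0$, and $w\in\CC^n$ is any vector such that $e^{2\pi i\,\alpha\cdot w}$ lies outside a certain finite set.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\lambda=e_1$.
In the second case, we may also assume that $\alpha\cdot s=s_1$, after moving the frames along real paths.
The matrix $\Pi$ is meromorphic and $h\ZZ^n$-periodic on a tube $|\Im s_j|<2\rho$, with $\rho$ small compared to $\delta$.
For $\Re s$ small and $k=\lfloor\delta/h\rfloor$, we have
\[
\Pi(s)=Y^-(s-khe_1)^{-1}\Big(\prod_{l=-k}^{k-1}A_1(s+lhe_1)^{-1}\Big)Y^+(s+khe_1).
\]
The outer factors are holomorphic.
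Hence the polar divisor of $\Pi$ in this region is bounded by the sum of the translates of $Z_m$ by the $-lhe_1$.

Let $\Omega$ be the Zariski closure of a local polar component, and let $j\ge2$.
By periodicity, the translates of this component by $he_j,2he_j,\dots$ are polar too.
Since $Z_m$ has a bounded number of components, two of these translates come from the same one.
Thus $\Omega$ is stable under $q^{ae_j+be_1}$ for some integers $a\neq0$ and $b$.
As $q$ has infinite order, $\Omega$ is stable under the subgroup of $T$ generated by $n-1$ independent homomorphisms $G\to T$ of the form $g\mapsto g^\nu$.
So $\Omega$ is linear.
Now a linear component of $Z_m$ that comes near $p$ must tend to $W$.

In the first case, it follows that $\Pi$ has no poles.
For $s_2,\dots,s_n$ small, $\Pi$ is congruent on the lines $\Im s_1=\pm\rho$ to the transports along the two sides of $W$.
Both are congruent to the constant Fourier coefficient in $s_1$, so they are equal in $F$.
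The maximum principle gives the rest of the assertion.

In the second case, let $\{s_1=b_a\}$, $1\le a\le e$, be the linear components of $Z_m$ near $p$, counted with multiplicity.
Since $b_a\to0$, the sequence $\zeta_a=e^{2\pi ib_a/h}$ defines an element of $F^\times$.
Put $z_j=e^{2\pi is_j/h}$ and $\Delta(z)=\prod_a(1-z/\zeta_a)$.
Then
\[
\Phi=\Delta(z_1)\,\Pi=\sum_{\nu\in\ZZ^n}\Phi_\nu z^\nu
\]
is holomorphic on the tube.
Let $0<\varepsilon<\rho$.
On the slices $\Im s=(\varepsilon,\pm\rho,\dots,\pm\rho)$, we have $\Phi\equiv\gamma_0$.
On the slices $\Im s=(-\varepsilon,\pm\rho,\dots,\pm\rho)$, we have $z_1^{-e}\Phi\equiv\gamma_\infty\prod_a(-\zeta_a^{-1})$.
Write $\nu=(\nu_1,\nu')$.
Integration over these slices gives
\[
|\Phi_\nu|\le M_\varepsilon\exp\Big(\frac{2\pi}h\big(\varepsilon\min(\nu_1,e-\nu_1)-\rho|\nu'|\big)\Big),
\]
with $M_\varepsilon$ moderate and independent of $\nu$.
Take $\varepsilon e<\rho/2$.
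At the points $s'+hw$, the terms with $\nu'\ne0$ or $\nu_1\notin[0,e]$ then have a negligible sum.
The remaining coefficients are moderate, because $\varepsilon$ is arbitrarily small.
We put
\[
S(z)=\Delta(z)^{-1}\sum_{l=0}^e\Phi_{(l,0)}z^l.
\]
This gives \eqref{limit}.
The same integrals, for $\nu=(0,0)$ and $\nu=(e,0)$, give the values at $0$ and $\infty$.
\end{proof}

\begin{prop}\label{necessary}
The local system $V$ extends to the complement $U$ of $\mathcal A$, and it lies in the closure of $\mathfrak B_e(\mathcal A)$ for some $e$.
\end{prop}

\begin{proof}
By the first part of proposition \ref{cross}, $V_F$ and $V$ extend to $U$.
Formula \eqref{limit} determines $S$.
Together with lemma \ref{frames}, it shows that $S$, seen as a map from $V_{F,D}^+$ to $V_{F,D}^-$, is independent of the frames and locally constant in $p$.
We obtain a morphism of local systems $S_D(z)$ on a dense Zariski open subset of $D^\circ$, and hence on $D^\circ$.

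Let $p$ have rank two.
In the real slice $\Im s=0$, draw a small closed polygon that goes once around the cycle of chambers, with edges parallel to the axes.
In general position, it meets $Z$ only at smooth points, and transversally.
Choose frames at finitely many points of the polygon, so that two consecutive ones are either joined by a path avoiding $Z$ or placed as in proposition \ref{cross}.
Extend them all to one tube.
The product of the successive quotients is exactly the identity.
Evaluate this product at $s=hw$ and put $z=e^{2\pi iw}$.
By periodicity, each quotient can be computed near its own crossing point, where the estimates leading to \eqref{limit} are uniform in $s'$.
Each factor is thus congruent either to a parallel transport or to some $S_D(z^{\alpha_D})^{\pm1}$.
This proves the Yang--Baxter equation for a Zariski dense set of $z\in(\CC^\times)^n$, and therefore identically.

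So $V_F$ has a Baxterization over $F$, of some degree $e$.
By the Nullstellensatz, any polynomial that vanishes on $\mathfrak B_e(\mathcal A)$ vanishes on the monodromy of $V_F$.
This monodromy has entries in $F^\circ$, and we conclude by applying $\lim$.
\end{proof}

\section{Local lattices}

We now turn to the converse, and first use a Baxterization to extend the formal deformation across the singularities in dimensions one and two.

Let $k\in\{1,2\}$.
We are given pairwise nonproportional integral forms $\alpha_i$ on $\CC^k$ (only the coordinate if $k=1$) and a Baxterized complex local system $V$ on the complement $U_0$ of their kernels.
We put $E=V\otimes\cO$, with its connection $\nabla$.
We assume that each $S_i$ is regular and invertible on the positive real half-line.
Then, for some $\varepsilon>0$, the matrices $S_i(e^{2\pi iy})^{\pm1}$ are bounded on $|\Re y|<2\varepsilon$.

For a chamber $C$, let $O_C$ be the set of all $\sigma\in\CC^k$ such that $\pm\alpha_i\cdot\Re\sigma>-\varepsilon$ for all $i$, the sign being that of $\alpha_i$ on $C$.
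By the Yang--Baxter equation, products along galleries of chambers define a cocycle $S_{C'C}(z)$ for all pairs $C,C'$.
A minimal gallery crosses only the walls separating $C$ from $C'$, so $S_{C'C}(e^{2\pi i\sigma})$ is holomorphic and invertible on $O_C\cap O_{C'}$.
We may therefore glue the trivial bundles $V_C\otimes\cO_{O_C}$ into a holomorphic vector bundle $\cB$ on $\CC^k$.
This is the only place where the Yang--Baxter equation enters the construction.

We also need coherent choices of logarithms.
Fix a $\mathbb Q$-linear complement $\mathfrak k$ of $\mathbb Q$ in $\CC$.
Given finitely many invertible matrices $\mu$, there exists $N\ge1$ such that the eigenvalues of each $\mu^N$ lie in $e^{2\pi i\mathfrak k}$.
We then have $\mu^N=e^{2\pi iL(\mu)}$ for a unique $L(\mu)$ with eigenvalues in $\mathfrak k$.
The matrix $L(\mu)$ is a polynomial in $\mu$, and $L$ is additive on commuting matrices.
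We take an $N$ that suits the monodromy $\mu$ along $s\mapsto e^{i\theta}s$ and the monodromies $\mu_i$ around the kernels of the $\alpha_i$.
We put
\[
h=t^N\quad\text{and}\quad\pi:\CC^k\times\CC^\times\to\CC^k,\quad(s,t)\mapsto\sigma=s/h.
\]
A hat will denote completion along $t=0$.

\begin{dfn}
A \emph{chart} at $(s_0,0)$ consists of a holomorphic vector bundle $\cN$ near this point and of holomorphic isomorphisms $\varphi_C:\cN\to\pi^*\cB$ over the sets $\pi^{-1}(O_C)$, such that $\varphi_{C'}^{-1}\varphi_C=1+O(e^{-c/|h|})$ in a basis of $\cN$, for some $c>0$.
\end{dfn}

The following is a standard $\bar\partial$ argument in the spirit of the Malgrange--Sibuya theorem.

\begin{lem}\label{chart}
Given a chart, the sections $u$ of $\pi^*\cB$ for which all $\varphi_C^{-1}u$ are locally bounded form a vector bundle $\cM$ near $(s_0,0)$.
The maps $\varphi_C^{\pm1}$ are bounded in bases of $\cN$ and $\cM$.
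Taking the asymptotic expansion of $\varphi_C^{-1}u$ in $t$ gives an isomorphism $\widehat\cM\simeq\widehat\cN$ that does not depend on $C$.
\end{lem}

\begin{proof}
Choose a partition of unity $\chi_C(\Re\sigma)$ with bounded derivatives, subordinate to the covering defined with $\varepsilon/2$ in place of $\varepsilon$.
Put $\varphi=\sum\chi_C\varphi_C$.
Then $\varphi_C^{-1}\varphi-1$ is exponentially small.
So are all its derivatives on the support of $\chi_C$, by Cauchy's estimates on balls whose radius is a power of $|t|$.
Hence $\varphi^{-1}\circ\bar\partial\circ\varphi=\bar\partial+\omega$, where $\omega$ extends smoothly and vanishes to infinite order along $t=0$.
This operator is integrable by continuity.
By the Koszul--Malgrange theorem \cite{KM}, it kills a smooth local basis $e$ of $\cN$.
Then $\varphi(e)$ is a holomorphic basis of $\pi^*\cB$, and it is a basis of $\cM$ by Riemann's extension theorem.
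Since $\bar\partial e$ vanishes to infinite order along $t=0$, the Taylor series of $e$ is a basis of $\widehat\cN$.
\end{proof}

We first build charts at the points $s_0\in U_0$, with $\cN$ the pull-back of $E$.
Choose a value of $\log t$, transport $V_s$ to $V_\sigma$ along the path $se^{-uN\log t}$, $0\le u\le1$, and compose with $t^{L(\mu)}$.
The result does not depend on the value of $\log t$, and it is horizontal in $s$.
If $\sigma\in O_C$, we transport further to $V_C$ along a half-line $\sigma+\RR_+\xi$ with $\xi\in C$.
This half-line lies in $U_0$, because all $|\alpha_i\cdot\sigma|$ are large.
We obtain an isomorphism $\varphi_C$, which is bounded by a power of $1/|t|$ together with its inverse.

If $\sigma\in O_C\cap O_{C'}$, each form separating $C$ from $C'$ has bounded real part at $\sigma$.
Its imaginary part is therefore of size at least $c/|h|$, and the corresponding factor of $S_{C'C}$ is exponentially close to $\gamma_0^{\pm1}$ or $\gamma_\infty^{\pm1}$.
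The product of these limits is the transport in $V$ from $C$ to $C'$ along the real slice through $\sigma$.
This shows that the $\varphi_C$ form a chart.
By lemma \ref{chart}, $\pi^*\cB$ extends across $U_0\times\{0\}$ to a bundle $\cM$ with $\widehat\cM=E[[t]]$.

\begin{prop}\label{one}
If $k=1$, then $\cM$ extends to a vector bundle on $\CC^2$, functorially in $(V,S)$.
Moreover:
\begin{enumerate}
\item A basis of $\cM|_{t=0}$ and its dual have moderate growth at $s=0$ with respect to horizontal bases of $E$.
\item Near the origin, a basis of $\cM$ and its dual are bounded by a power of $1/|t|$ in the trivializations $V_C$.
\item The operators $e^{\pm h\nabla}$ of $E[[t]]$ act on $\widehat\cM$ with poles of finite order along finitely many divisors $s=ch$, $c\in\CC$.
\end{enumerate}
\end{prop}

\begin{proof}
The action $c\cdot(s,t)=(c^Ns,ct)$ of $\CC^\times$ preserves $\pi$, so it lifts to $\pi^*\cB$.
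Through each $\varphi_C$, it becomes parallel transport composed with $c^{-L(\mu)}$.
It therefore extends to the bundle $\cM$ on $\CC^2\setminus\{0\}$.
After the substitution $s=s'^N$, this equivariant bundle comes from $\mathbb P^1$.
Hence it is algebraic, and it extends to a reflexive sheaf on $\CC^2$, which is a vector bundle.
The construction is functorial, and the extension has a basis of eigenvectors for $\CC^\times$.

For such a basis, the first assertion follows from the formula for the action.
The second one holds on the compact set $|s|^{1/N}+|t|=1$ by the bounds on the $\varphi_C$, and hence near the origin by homogeneity.

Finally, the transition function of $\cB$ is periodic.
So $\sigma\mapsto\sigma+1$ acts meromorphically on $\cB$, by the identity in each trivialization.
This action and its inverse have finitely many poles, since these lie in a vertical strip of bounded width and come from the poles of $S^{\pm1}$.
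On $\pi^*\cB$, it covers $s\mapsto s+h$.
In the charts, it is parallel transport up to an exponentially small error.
It is thus holomorphic along $U_0\times\{0\}$, where it induces $e^{h\nabla}$.
Hartogs' theorem takes care of the origin.
\end{proof}

We call $\widehat\cM$ the \emph{standard lattice} of $(V,S)$.

\begin{prop}\label{two}
Assume that $k=2$.
Let $\cL$ be the locally free $\cO[[t]]$-module on $\CC^2\setminus\{0\}$ which is $E[[t]]$ on $U_0$ and which, near each point of the line $\alpha_i=0$, is the pull-back by $\alpha_i$ of the standard lattice of a transversal slice.
Then $\cL$ extends to a reflexive coherent $\cO[[t]]$-module on $\CC^2$.
\end{prop}

\begin{proof}
We construct a chart at a point $s_0\neq0$ of the line $\alpha_i=0$.
Take linear coordinates $(y,w)$ with $y=\alpha_i\cdot s$.
On a thin cone $|y|<\delta|w|$, the local system $V$ has two commuting monodromies: $\mu_i$ in $y$ and $\beta$ in $w$, with $\mu=\mu_i\beta$.
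The operator $\beta$ commutes with $S_i$, because $S_i$ is a morphism of local systems along the line.
Let $\cM_i$ be the bundle of proposition \ref{one} for the slice through $s_0$, with charts $\varphi^i_\pm$.
Let $\cN$ be its pull-back by $(y,t)$.

Over $\pi^{-1}(O_C)$, the bundle $\cN$ is trivialized by the stalk of $V_i^\pm$ at $s_0$, where the sign is that of $\alpha_i$ on $C$.
Transport this stalk along the line to $(0,w/h)$, by way of $(0,w)$, and compose with $t^{L(\beta)}$.
As before, this operation is single valued, and it commutes with $S_i$.
Then transport to $V_C$ along the segment from $(\pm1,w/h)$ to $\sigma+u\xi$, where $\xi\in C$ and $u\gg0$.
Call the result $\psi_C$.

To check that this is a chart, fix $\sigma=s/h$ with $s$ close to $s_0$.
For each $j\neq i$, the real or the imaginary part of $\alpha_j\cdot\sigma$ is of size at least $c/|h|$.
Let $K$ be the convex set on which these large parts keep their signs.
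It meets no line other than the $i$-th, and it contains $(0,w/h)$, $(\pm1,w/h)$ and all the half-lines $\sigma+\RR_+\xi$ with $\xi\in C$ and $\sigma\in O_C$.
In particular, the segment above avoids the lines, and on $K$ the local system is pulled back from the $y$-line.

Assume that $\sigma\in O_C\cap O_{C'}$.
For the separating walls $j\ne i$, it is the imaginary part which is large.
The corresponding factors of $S_{C'C}$ are exponentially close to transports inside $K\cap\{\pm\Re y>0\}$, that is, to the identity of $V_i^\pm$.
The only other possible factor is $S_i^{\pm1}$, which is bounded and is the transition function of $\cN$.
Hence $\psi_{C'}^{-1}\psi_C-1$ is exponentially small in these trivializations.
By the second part of proposition \ref{one}, it is also exponentially small in a basis of $\cN$.

Where $y\ne0$, we have $\varphi_C=\psi_C\circ\varphi_\pm^i$.
Indeed, $L(\mu)=L(\mu_i)+L(\beta)$, the transports in $y$ and $w$ commute, and the half-line $\sigma+\RR_+\xi$ lies in $K$ and projects onto $y/h\pm\RR_+$.
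By lemma \ref{chart}, the two charts thus define the same extension, with compatible expansions.
We obtain a vector bundle $\cM$ on $\CC^3\setminus\{0\}$ with $\widehat\cM=\cL$.

By the theorem of Trautmann, Frisch--Guenot and Siu (see \cite[theorem 1.7]{KV}), a reflexive coherent analytic sheaf extends coherently across an analytic subset of codimension at least three.
So $\cM$ extends coherently to $\CC^3$.
The double dual of its pull-back to $\cO_{\CC^2}[[t]]$ is the required module.
\end{proof}

\section{Algebraic confluence}

We can now assemble the local lattices and prove the criterion.
We need the following result of Kashiwara and Vilonen \cite[theorem 1.6]{KV}.
\emph{Let $X$ be a complex manifold and $X'\subset X$ the complement of an analytic subset of codimension at least three.
Then the direct image of a reflexive coherent $\cO_{X'}[[t]]$-module is a coherent $\cO_X[[t]]$-module.}

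\begin{prop}\label{sufficient}
Let $V$ be a local system on the complement $U$ of an arrangement.
If $V$ admits a Baxterization, then the regular connection with monodromy $V$ is a confluent limit.
\end{prop}

\begin{proof}
For $a\in\RR^n$, the functions $S_D(e^{2\pi i\,\alpha_D\cdot a}z)$ form again a Baxterization.
Taking $a$ general, we may assume that all the $S_D$ are regular and invertible on the positive real half-line.
We choose one integer $N$ that suits all the divisors and all the points of rank two.
We put $h=t^N$, $q=\exp(h)$ and $E=V\otimes\cO_U$.

Let $\overline G$ be the smooth compactification of $G$.
By equivariant resolution of singularities, there exists a smooth projective equivariant compactification $X$ of $T$, with simple normal crossing boundary, on which all the $x^{\alpha_D}$ extend to morphisms $X\to\overline G$.
By equivariance, each of these maps is a locally trivial fibration over $G$, compatible with the boundary.
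The same holds over $G^2$ for two independent ones.
Hence the closures $\overline D$ are smooth and transversal to the boundary, and two of them meet the boundary together only in codimension at least three.

Let $X_1$ be the set of points that lie on at most one component of $X\setminus U$.
We define a locally free $\cO[[t]]$-module $\cL$ on $X_1$ as follows.
On $U$, it is $E[[t]]$.
Along the boundary, it is $\overline E[[t]]$, where $\overline E$ is Deligne's canonical logarithmic extension \cite{De}.
Near a point of $D^\circ$, it is the pull-back by $s_D$ of the standard lattice.
These pull-backs glue along $D^\circ$, because $S_D$ is a morphism of local systems and the standard lattice is functorial.

We claim that the direct image of $\cL$ on $X$ is coherent.
A reflexive coherent $\cO[[t]]$-module is locally the kernel of a map of free modules, so its sections extend uniquely in codimension two.
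By the theorem of Kashiwara and Vilonen, it thus suffices to find local reflexive extensions of $\cL$ outside a subset of codimension three.
There are three kinds of points to consider.
\begin{enumerate}
\item At a point of rank two in $T$, the Baxterized local system is pulled back from $\CC^2$, and we use proposition \ref{two}.
\item At a crossing of two boundary components, we use $\overline E[[t]]$.
\item At a crossing of $\overline D$ with a boundary component $w=0$, the residue $b$ of $\overline E$ is a polynomial in the monodromy around $w=0$.
This loop lies in $D^\circ$, so $b$ commutes with $S_D$ and acts on the standard lattice.
Untwisting by $w^b$ therefore identifies $\cL$ with the pull-back of the standard lattice by $s_D$, which is locally free.
\end{enumerate}
This proves the claim.
We still denote the direct image by $\cL$.

Translation by $q^{e_j}$ is an automorphism $g_j$ of $X_R$, where $R=\CC[[t]]$.
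On $U$, it lifts to $\tau_j=e^{h\nabla_{\partial_j}}:g_j^*\cL\to\cL$.
This map has no pole along the boundary, because $\partial_j$ is a logarithmic vector field.
Along $D$, it is a power of the operator of proposition \ref{one}.
Its poles are therefore bounded by a finite sum of divisors $x^\alpha=c\exp(c'h)$.
Thus there exists a relative Cartier divisor $\Theta$ on $X_R$ such that $\tau_j$ defines a morphism $g_j^*\cL\to\cL(\Theta)$ on $X_1$, and hence on $X$.

By GAGA modulo each power of $t$ and by Grothendieck's existence theorem \cite[5.1.4]{EGA}, $\cL$ and the $\tau_j$ are algebraic over $X_R$.
Choose a basis of $\cL$ over $\cO_\eta$.
Near a general point of $U$, let $Y\in GL_r(\cO[[t]])$ express a horizontal basis of $E$ in this basis.
Then $A_j=Y(q^{e_j}x)Y(x)^{-1}$ is the inverse of the matrix of $\tau_j$, so it lies in $GL_r(\cO_\eta)$.
These matrices satisfy \eqref{compat}, and
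\[
A_j\equiv1+hB_j\bmod t^{N+1},\quad\text{where}\quad B_j=(\partial_jY_0)Y_0^{-1},\quad Y_0=Y|_{t=0}.
\]
By lemma \ref{formal}, the connection $B$ is a confluent limit.
Its monodromy is $V$.
It is regular, because $Y_0^{\pm1}$ is meromorphic on the universal cover of $U$ and has moderate growth at the general point of each component of $X\setminus U$.
This is clear along the boundary, and follows from proposition \ref{one} along $D$.
\end{proof}

\begin{thm}[Algebraic confluence]\label{main}
For a regular connection on $T$ with monodromy $V$, the following are equivalent:
\begin{enumerate}
\item The connection is a confluent limit.
\item There exist an arrangement $\mathcal A$ and an integer $d$ such that $V$ extends to the complement of $\mathcal A$ and lies in the closure of $\mathfrak B_d(\mathcal A)$.
\end{enumerate}
The first condition implies the second one for irregular connections too.
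\end{thm}

\begin{proof}
One implication is proposition \ref{necessary}.
For the other, since $\mathfrak B_d(\mathcal A)$ is constructible, there exists a holomorphic family of representations $V_u$ over a disk with $V_0=V$ and $V_u\in\mathfrak B_d(\mathcal A)$ for $u\ne0$.
Choose a projective normal crossing compactification of $U$ that dominates the projective closure of $T$.
Apply Deligne's construction to the family, with a branch of the logarithm that is holomorphic near the eigenvalues of the local monodromies of $V$.
For small $u$, we obtain a holomorphic family of bundles with logarithmic connection.

After an ample twist, Grauert's theorem provides $r$ sections of this family that form a basis at the generic point of the fiber $u=0$.
In this basis, the connection matrices are meromorphic in $(x,u)$, including at infinity, and have no pole along $u=0$.
After shrinking the disk, they are therefore quotients $P^{(u)}/Q^{(u)}$ as in lemma \ref{closed}.
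For $u\neq0$, they are confluent limits by proposition \ref{sufficient}.
Lemma \ref{closed} gives the result for $u=0$.
\end{proof}

\begin{cor}\label{positive}
The following regular connections are confluent limits:
\begin{enumerate}
\item all those on the complement of an arrangement that has normal crossings in codimension two;
\item those attached to the representations of the braid group of $G\setminus\{c_1,\dots,c_k\}$ in which the half twists satisfy $\sigma-\sigma^{-1}=\delta$;
\item the pull-backs by $(1-x_1)/(1-x_2)$ to $(\CC^\times)^2$ of the regular connections on $\mathbb P^1\setminus\{0,1,\infty\}$;
\item those whose monodromy is obtained from that of a confluent limit by applying a field automorphism of $\CC$ to the matrix entries.
\end{enumerate}
\end{cor}

\begin{proof}
The first three assertions follow from the examples of section 2.
The last one holds because $\mathfrak B_d(\mathcal A)$ is defined over $\mathbb Q$.
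\end{proof}

\section{An obstruction to confluence}

We show finally that the Yang--Baxter condition can fail, even for the braid arrangement.
Here $G$ is $\CC$ or $\CC^\times$, and $n=4$.
We let
\[
\mathrm{cr}(x)=\frac{(x_1-x_2)(x_3-x_4)}{(x_1-x_3)(x_2-x_4)}.
\]

\begin{thm}\label{negative}
For $W$ in a dense Zariski open set of rank three local systems on $\mathbb P^1\setminus\{0,1,\infty\}$, no connection with monodromy $\mathrm{cr}^*W$ is a confluent limit.
\end{thm}

\begin{proof}
Write $ij$ for the root $e_i-e_j$.
For distinct $i,j,k$, take $\alpha=ij$ and $\beta=jk$ at a general point of $x_i=x_j=x_k$.
The cross-ratio identifies the local fundamental group modulo its center with $\pi_1(\mathbb P^1\setminus\{0,1,\infty\})$.
The matrices $a,b$ of \eqref{central} are thus the images under $W$ of two free generators.
We require that $W$ be irreducible and that, for all $i,j,k$, the four commutators $[a^{\pm1},b^{\pm1}]$ be linearly independent.
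Each of these conditions is open.
Each is also nonempty: take $a$ diagonal with distinct eigenvalues and $b$ a cyclic permutation matrix.
Note that $1,a,a^{-1}$ are then independent.

Let $V=\mathrm{cr}^*W$.
For a diagonal $D$, put $M=\gamma_0^{-1}\gamma_\infty$.
If $D=\{x_1=x_2\}$, turning $x_3$ around $x_4$ acts on $V_D^+$ by $M^{\pm1}$, and similarly for the other diagonals.
Hence $1,M,M^{-1}$ is a basis of $\mathrm{End}(V_D^+)$.
If $D$ is any other linear divisor containing $\{x_i=x_j=x_k\}$, then $V_D^+$ is irreducible, as we see by moving the fourth variable.

Suppose that $V$ is the monodromy of a confluent limit.
By theorem \ref{main}, there exist Baxterized local systems $V'$ arbitrarily close to $V$, on the complement of a fixed arrangement containing the diagonals.
Irreducibility, linear independence and upper bounds on the dimension of a commutant are open conditions.
So we may assume that $V'$ has all the properties above, and that it is irreducible near each triple diagonal.
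For the additional divisors containing a triple diagonal, $S_D$ is then a scalar function times $\gamma_0$.
These scalars cancel from the Yang--Baxter equation.
Hence \eqref{ybe} and \eqref{central} hold for $V'$, and $\mu$ is a scalar.

For each root $\alpha$, the function $\gamma_0^{-1}S_\alpha$ is not scalar, since its value at infinity is $M$.
After division by a scalar function, which does not affect \eqref{ybe}, it has an expansion
\[
1+\sum_{l\ge m(\alpha)}z^l(f_{\alpha,l}M+g_{\alpha,l}M^{-1})
\]
with $m(\alpha)\ge1$ and a nonzero leading coefficient $(f_\alpha,g_\alpha)$.
Put $m=m(\alpha)$ and compare the coefficients of $u^{m(\alpha)}v^{m(\beta)}$ in \eqref{ybe}.
Using $c=\mu b^{-1}a^{-1}$ and $c'=\mu a^{-1}b^{-1}$, we find
\[
[f_\alpha a+g_\alpha a^{-1},\,f_\beta b+g_\beta b^{-1}]
=\delta_{m,m(\beta)}\big(\mu^{-1}g_{\alpha+\beta,m}\,[a,b]-\mu f_{\alpha+\beta,m}\,[a^{-1},b^{-1}]\big).
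\]
Since the four commutators are independent, we get $m(\alpha)=m(\beta)$ and $f_\alpha g_\beta=g_\alpha f_\beta=0$.
Thus the leading coefficients for $\alpha$ and $\beta$ are either both multiples of $M$ or both multiples of $M^{-1}$.
We say that $\alpha$ and $\beta$ have the same \emph{type}.
The formula also shows that the coefficient of $z^m$ for $\alpha+\beta$ is nonzero and of the opposite type.

Apply this to the consecutive terms of the sequence $12,24,41,13$.
It shows that $12$ and $13$ have the same $m$ and the same type.
But the pair $(12,23)$ then shows that $13$ has the type opposite to that of $12$.
This is a contradiction.
\end{proof}

\begin{rmk}
By the third example of section 2, the local system $\mathrm{cr}^*W$ can be Baxterized near a general point of each triple diagonal.
The obstruction is therefore global: the four local solutions cannot be matched along the diagonals.
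We do not know whether the closure in theorem \ref{main} can be omitted, nor whether $\mathcal A$ can always be taken to be the ramification divisor of $V$.
\end{rmk}

\end{document}
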